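\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Scaling solutions from SSB of scale symmetry:\\
nonlinear stability for negative pressure and shock formation otherwise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the scale invariant two measures theory of Guendelman and Kaganovich,
spontaneous symmetry breaking generates an exponential potential and a
non-linear kinetic term. The dilaton then has scaling solutions
$a=t^\gamma$, $p=w\rho$. We determine which of them are stable in the full
Einstein-dilaton equations on a three-torus, for arbitrary Lagrangians with the
same scaling property. A ghost-free, hyperbolic scaling solution with $w<0$ is
proved to be stable under all small perturbations, without symmetry. This
includes the non-accelerating solutions with $2/3<\gamma\le1$. If $w\ge0$ and the
kinetic term is genuinely non-linear, arbitrarily small smooth perturbations
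produce a shock in finite time, and we find the lifespan. In the two measures
theory every non-canonical kinetic term is genuinely non-linear, so that $w=0$ is
the exact threshold. The stable region of parameters is obtained in closed form.
\end{abstract}
\maketitle

\section{Introduction}

If the acceleration of the Universe is driven by a scalar field, one has to
explain both the form of its Lagrangian and why the field follows the required
solution. Guendelman and Kaganovich \cite{GK} answered the first question in the
two measures theory (TMT). Their action is scale invariant and has no potential.
Spontaneous symmetry breaking (SSB) produces an exponential potential, a quartic
term in the dilaton gradient, and scaling solutions $a=t^\gamma$ with
$\gamma=2/[3(1+w)]$. These solutions were studied in two limits of the parameters.
This leaves three questions:
i) which scaling solutions have a well-posed initial value problem for general
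parameters;
ii) whether they survive inhomogeneous perturbations, gravitational waves included;
iii) whether the expansion prevents the caustics that non-linear kinetic terms
produce in flat space \cite{Bab,MNW}.

The effective Lagrangian belongs to the class of power-law k-inflation
\cite{ADM,PT}. Its homogeneous dynamics \cite{ADM,Tsu,GK2} and linear
perturbations \cite{GM} are well known. Rendall \cite{Ren} proved local
well-posedness for such theories, but left open even the isotropization of the
power-law solutions. For a {\it canonical} field with exponential potential,
nonlinear stability was proved by Ringstr\"om \cite{Rin} for $\gamma>1$ and by
Bernhardt \cite{Ber} for $2/3<\gamma<1$. For fluids on a {\it prescribed}
decelerating background, a threshold between stability and shocks was established
by Fajman, Ofner, Oliynyk and Wyatt \cite{FOOW} and by Ofner and Oliynyk
\cite{OO}. With Newtonian self-gravity, stability holds for $\gamma>2/3$
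\cite{EP}. In general relativity, polytropic fluids of index $n>3$ are stable near
the Einstein--de Sitter universe \cite{BFW}, and there is numerical evidence of
shocks for linear equations of state \cite{Mar}.

The aim of this paper is to answer i)--iii) with full gravitational back-reaction.
We prove both sides of a sharp threshold, which lies at zero pressure and does not
depend on the sound speed. Its origin is simple. Inside the horizon the relative
amplitude of a dilaton wave varies as $a^{-(1-3w)/2}$, and its wave number in Hubble
units as $a^{(1+3w)/2}$. The rate of steepening is their product, $a^{3w}$. This
is integrable in $\ln a$ exactly when $w<0$.

In Sec.~II we recall the model. In Sec.~III we state the two theorems and
apply them to TMT. Stability is proved in Sec.~IV and shock formation in Sec.~V.

\section{Scale invariant two measures theory}

We set $M_p=1$ and use the signature $(+---)$. The action of Ref.~\cite{GK} is
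$S=\int(\Phi L_1+\sqrt{-g}L_2)$ in the first order formalism, with
\begin{equation}
L_1=\tfrac12e^{\alpha\phi}\left(-R+g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}\right),\qquad
L_2=\tfrac12e^{\alpha\phi}\left(-b_gR+b_kg^{\mu\nu}\phi_{,\mu}\phi_{,\nu}\right).
\end{equation}
The measure $\Phi$ is the Jacobian of four scalar fields. We take $\alpha>0$,
$b_g>0$ and $\beta\equiv b_k/b_g\ge0$.

For $\Phi\ne0$, variation of the four scalars gives $L_1=sM^4$ with $s=\pm1$, and this
constant breaks the scale symmetry. The same equations follow if $L_1$ is replaced by
$L_1-sM^4$ and $\zeta=\Phi/\sqrt{-g}$ is varied freely. For the metric
$\tilde g_{\mu\nu}=e^{\alpha\phi}(\zeta+b_g)g_{\mu\nu}$ one obtains Einstein gravity
with the matter Lagrangian
\begin{equation}
\frac{\zeta+b_k}{\zeta+b_g}K-\frac{4sb_g\zeta}{(\zeta+b_g)^2}U,\qquad
K=\tfrac12\tilde g^{\mu\nu}\phi_{,\mu}\phi_{,\nu},\qquad
U=\frac{M^4}{4b_g}e^{-2\alpha\phi}.
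\end{equation}
Put $x=K/U$. The equation for $\zeta$ is
\begin{equation}
\frac{2b_g}{\zeta+b_g}=1+\frac s4(1-\beta)x,\label{zeta}
\end{equation}
and eliminating $\zeta$ leaves
\begin{equation}
P=Uf(x),\qquad f(x)=\frac{1+\beta}{2}x-s\frac{(1-\beta)^2}{16}x^2-s.\label{f}
\end{equation}
All geometry below refers to $\tilde g$. In the two theorems $f$ is an
{\it arbitrary} smooth function, and a prime means $d/dx$.

\section{Scaling solutions}

The dilaton has $p=Uf$ and $\rho=U(2xf'-f)$. A scaling solution has $a=t^\gamma$ with
$\gamma>0$, $\phi=\alpha^{-1}\ln t+const$ and $x=x_0>0$. The Friedmann equations reduce to
\begin{equation}
\epsilon\equiv\frac1\gamma=\frac32(1+w)=\frac{3xf'}{2xf'-f}=\frac{2\alpha^2}{f'}
\qquad\mbox{at }x=x_0.\label{bg}
\end{equation}
We call the solution {\it admissible} if $f'>0$ and $f'+2xf''>0$ at $x_0$. Then there
is no ghost and the dilaton equation is hyperbolic, with sound speed
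\begin{equation}
c^2=\frac{f'}{f'+2xf''}.
\end{equation}
We allow $c>1$. Space is a flat torus with coordinates $\xi^i$ of period $2\pi$.
Initial data are always smooth solutions of the Einstein constraints.

\medskip\noindent{\bf Theorem A (stability).} {\it Consider an admissible scaling
solution with $w<0$. Let $\sigma_0=1-\epsilon$ for $\gamma>1$ and
$\sigma_0=2-\epsilon$ for $2/3<\gamma<1$. For $\gamma=1$ let $\sigma_0$ be the positive
constant found in Sec.~IV\,C. Fix $\sigma$ with $\max(0,\epsilon-1)<\sigma<\sigma_0$.
There is an integer $N_0$ such that, for every $\eta>0$, all data sufficiently close
in $H^{N_0}$ to those of the scaling solution have a smooth development with the
following properties.

It is future causally geodesically complete. It contains slices
$0\le\tau<\infty$ of constant expansion rate $H=H_0e^{-\epsilon\tau}$, with lapse $n/H$,
metric $e^{2\tau}h_{ij}$ and shear $H\Sigma^i_j$, on which
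\begin{equation}
|n-1|+|\Sigma|+|\phi-\bar\phi(\tau)|+|x-x_0|\le\eta e^{-\sigma\tau}.
\end{equation}
Here $\bar\phi$ is the unperturbed dilaton at $\ln a=\tau$. The space-time gradient of $x$ in
Hubble units tends to zero uniformly. The metric $h_{ij}$ converges, and its limit is
constant if $\gamma\le1$.}

\medskip\noindent{\bf Theorem B (shocks).} {\it Consider an admissible scaling solution
with $w\ge0$ and $3f''^2\ne f'f'''$ at $x_0$. There is a smooth family of plane
symmetric data, equal to the scaling data at $\eta=0$, such that for every small
$\eta>0$ the solution breaks down after a finite proper time. Until then $x$ stays
near $x_0$, but the gradient of $\rho$ becomes unbounded. The expansion factor
$a_*$ reached at breakdown obeys}
\begin{equation}
a_*\asymp\eta^{-1/(3w)}\quad(w>0),\qquad \ln a_*\asymp1/\eta\quad(w=0).\label{life}
\end{equation}

\medskip
The sign $\asymp$ denotes two-sided bounds up to positive constant factors. We call a scaling
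solution stable or unstable when the conclusion of Theorem A or B, respectively, holds.

Let us apply this to Eq.~(\ref{f}) with $b_k\ne b_g$. Since $f''\ne0$ and $f'''=0$,
every admissible solution is covered by one of the theorems. For $s=-1$ we have
$f>0$, hence $w>0$, and no solution is stable. For $s=+1$ put
\begin{equation}
u=\tfrac14|1-\beta|x,\qquad b=\frac{1+\beta}{|1-\beta|}\ge1.
\end{equation}
Then $f=2bu-u^2-1$, $f'=\frac12|1-\beta|(b-u)$ and $c^2=(b-u)/(b-3u)$.
Admissibility means $0<u<b/3$, and in this range $w<0$ means $u<u_-\equiv b-\sqrt{b^2-1}$.
Eq.~(\ref{bg}) gives
\begin{equation}
\alpha^2=\frac{3|1-\beta|}{2}\,\frac{u(b-u)^2}{1+2bu-3u^2},\qquad
\frac{d\ln\alpha^2}{du}=\frac{(b-3u)(1-u^2)}{u(b-u)(1+2bu-3u^2)}.
\end{equation}
As $u_-\le1$, $\alpha^2$ increases from zero on the interval $0<u<\min(u_-,b/3)$. Also
$u_-<b/3$ is equivalent to $b^2>9/5$, that is, to $\beta^2-7\beta+1<0$. Evaluating
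$\alpha^2$ at the endpoint, we find that {\it for $b_k\ne b_g$ an admissible stable
scaling solution exists if and only if $s=+1$ and}
\begin{equation}
\alpha^2<\alpha_*^2=\begin{cases}
\frac34\sqrt\beta,&\beta^2-7\beta+1<0,\\[1mm]
\dfrac{(1+\beta)^3}{6(1-\beta+\beta^2)},&\mbox{otherwise.}\end{cases}\label{astar}
\end{equation}
{\it It is then unique, and every other admissible scaling solution is unstable.}

The stable solution accelerates when $3u^2-4bu+1>0$, that is, for
\begin{equation}
\alpha^2<\tfrac1{12}\left(1+\beta+\sqrt{1+14\beta+\beta^2}\right).
\end{equation}
It has $u<1$, so Eq.~(\ref{zeta}) gives $0<\zeta<\infty$. Thus it and its small
perturbations are regular solutions of the original TMT equations as well.

For $\beta=0$, Eq.~(\ref{astar}) gives the value $1/6$ found in Ref.~\cite{GK}, whose
variable $y$ equals $b_gu$. The branch called $y_3$ there has $u<1/3$. It is stable
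and covers the whole range $-1<w<-1/3$. The branch $y_2$ has $u>1/3$. It passes the
test $f'>0$ applied in Ref.~\cite{GK}, but $f'+2xf''<0$, so the dilaton
equation is elliptic there.

\section{Nonlinear stability for negative pressure}

We use the constant mean curvature, spatially harmonic gauge of Andersson and
Moncrief \cite{AM}. A decaying low norm will be interpolated against a growing high
norm, as in Ref.~\cite{RS}. The cross term in the linear energy is of the kind used in
Refs.~\cite{CBM,Ber}. We write $\|\cdot\|_j$ for the $H^j$ norm on the torus and
use the standard Sobolev, Moser and commutator inequalities \cite{Tay}.

\subsection{Gauge and equations}

With $H=H_0e^{-\epsilon\tau}$, write
\begin{equation}
ds^2=\frac{n^2}{H^2}d\tau^2-e^{2\tau}h_{ij}(d\xi^i+X^id\tau)(d\xi^j+X^jd\tau).
\end{equation}
The gauge conditions are that the expansion tensor is $H(\delta^i_j+\Sigma^i_j)$ with
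$\Sigma^i_i=0$, that $\partial_j(\sqrt h\,h^{ij})=0$, and that $X^i$ has zero mean.
Indices, $\nabla_i$, $\Gamma^i_{jk}$ and $R_{ij}$ now refer to $h$. Let $e_0$ be the
unit normal, and let a hat denote division by $H^2$. Define
\begin{gather}
\kappa=e^{-\tau}/H\propto e^{(\epsilon-1)\tau},\quad\nu=n-1,\quad\psi=\phi-\bar\phi,\quad
\Pi=e_0\phi/H,\quad v_i=\kappa\partial_i\psi,\nonumber\\
J=f'\Pi,\qquad m=\hat U(xf'-f).
\end{gather}
Then $\hat U=\hat U_0e^{-2\alpha\psi}$ and $x=(\Pi^2-|v|^2)/2\hat U$. The energy density
and stress on the slice are $\hat\rho=f'\Pi^2-\hat Uf$ and
$\hat S_{ij}=f'v_iv_j+\hat Ufh_{ij}$, with trace $\hat S$. On the scaling solution
\begin{equation}
\Pi=\bar\Pi\equiv\epsilon/\alpha,\quad J=2\alpha,\quad\hat Uxf'=\epsilon,\quad
\hat Uf=3w=2\epsilon-3,\quad m=3-\epsilon.\label{val}
\end{equation}
With $\partial_0=\partial_\tau-{\cal L}_X$, the evolution equations are
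\begin{align}
\partial_0h_{ij}&=2\nu h_{ij}+2n\Sigma_{ij},\label{eh}\\
\partial_0\Sigma^i_j&=(\epsilon-3n)(\delta^i_j+\Sigma^i_j)
+\kappa^2(\nabla^i\nabla_jn-nR^i_j)
+n\left[\hat S^i_j+\tfrac12(\hat\rho-\hat S)\delta^i_j\right],\label{eS}\\
\partial_0\psi&=n\Pi-\bar\Pi,\label{epsi}\\
\partial_0J&=\kappa\nabla^i(nf'v_i)+(\epsilon-3n)J+2\alpha nm.\label{eJ}
\end{align}
The constraints are
\begin{equation}
\kappa^2R+6-|\Sigma|^2=2\hat\rho,\qquad\nabla^j\Sigma_{ij}=J\partial_i\psi.\label{con}
\end{equation}
The trace of Eq.~(\ref{eS}) and the first constraint give
\begin{equation}
-\kappa^2h^{ij}\partial_i\partial_jn
+n\left[3+|\Sigma|^2+\tfrac12(\hat\rho+\hat S)\right]=3\epsilon.\label{lapse}
\end{equation}
Differentiating the harmonic condition in $\tau$ gives
\begin{equation}
\partial_j(\sqrt h\,h^{jk}\partial_kX^i)=
\partial_j\left[\sqrt h\,(\nu h^{ij}-2n\Sigma^{ij})\right].\label{X1}
\end{equation}
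By the second constraint this can also be written as
\begin{equation}
h^{jk}\partial_j\partial_kX^i=h^{ij}(\partial_j\nu-2nJ\partial_j\psi)
-2\Sigma^{ij}\partial_j\nu+2n\Gamma^i_{jk}\Sigma^{jk}.\label{X2}
\end{equation}

We need the following local theory \cite{Ren}. If $P_K>0$ and $P_K+2KP_{KK}>0$, the
Einstein-scalar equations reduce to a symmetric hyperbolic system. They have a unique
local solution for data on a slice that is spacelike for both the light cone and the
sound cone. These conditions hold near an admissible solution. As for any such system,
the existence time is controlled by a Sobolev norm, the solution depends continuously
on the data, and smoothness persists.

Our gauge can be imposed on this local solution. The linearization of the mean curvature
under normal displacements is, up to a positive factor, the operator in Eq.~(\ref{lapse}). It is close to
$3\epsilon-\kappa^2\nabla^2$ and so is invertible. The implicit function theorem therefore
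gives locally unique smooth slices with the prescribed $H$. Harmonic coordinates are
found on each slice by solving a Poisson equation for a periodic correction to $\xi^i$.
The condition on the mean of $X$ fixes their translations.

Two facts follow. First, given $N$, data close enough in a higher norm $H^{N_0}$ give a
solution near a slice $\tau=0$, chosen slightly to their future, on which all deviations are small in $H^N$. Second, a solution on
$[0,T)$ that obeys the bounds (\ref{boot}) below extends smoothly past $T$. To see this,
solve the Cauchy problem from a slice close to $T$ and construct the gauge again.

\subsection{Structure of the system}

Let $q_{kij}=\kappa\partial_kh_{ij}$ and
\begin{equation}
W=(\psi,\ \Pi-\bar\Pi,\ v_i,\ \Sigma_{ij},\ q_{kij}),\qquad
V=(\nu,\ \kappa\partial\nu,\ \kappa^2\partial^2\nu,\ \partial X,\ \kappa\partial^2X).
\end{equation}
In harmonic coordinates $\kappa^2R_{ij}=-\frac12\kappa h^{kl}\partial_kq_{lij}+O(q^2)$.
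Applying $\kappa\partial$ to Eqs.~(\ref{eh}) and (\ref{epsi}) gives equations for
$q$ and $v$. Altogether,
\begin{equation}
\partial_\tau W-X^i\partial_iW=\kappa A^i(h,W,\nu)\partial_iW+F(h,W,V),\qquad F(h,0,0)=0.
\label{sys}
\end{equation}
The functions $A^i$ and $F$ are smooth and contain neither $\tau$ nor $\kappa$ explicitly.

This system is symmetric hyperbolic. Put $L=\hat Uf(x)$, so that $J=L_\Pi$ and
$f'v^i=-L_{v_i}$, where subscripts denote derivatives. The principal parts are
\begin{align}
L_{\Pi\Pi}\partial_0\Pi&\simeq-n\kappa(2L_{\Pi v_i}\partial_i\Pi+L_{v_iv_j}\partial_iv_j),&
\partial_0v_i&\simeq n\kappa\partial_i\Pi,\nonumber\\
\partial_0\Sigma_{ij}&\simeq\tfrac12n\kappa h^{kl}\partial_kq_{lij},&
\partial_0q_{kij}&\simeq2n\kappa\partial_k\Sigma_{ij}.
\end{align}
They are symmetrized by $A^0={\rm diag}(1,L_{\Pi\Pi},-L_{v_iv_j},4,h^{kl})$. At $W=0$ we
have $L_{\Pi\Pi}=f'+2xf''$ and $-L_{v_iv_j}=f'h^{ij}$, so $A^0$ is positive for small $W$.

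Now freeze the coefficients of the elliptic equations at any constant metric $h_*$ near
the unit matrix $I$. Use Eq.~(\ref{lapse}) for the first three entries of $V$,
Eq.~(\ref{X1}) for $\partial X$, and $\kappa$ times Eq.~(\ref{X2}) for $\kappa\partial^2X$.
Inverting $3\epsilon-\kappa^2h_*^{ij}\partial_i\partial_j$ and $h_*^{ij}\partial_i\partial_j$ gives
\begin{equation}
V={\cal M}_1W+{\cal M}_2Q,\qquad Q=B(h-h_*,W,V)\cdot(W,V),\qquad B(0,0,0)=0.\label{ell}
\end{equation}
Here $B$ is smooth, and ${\cal M}_1,{\cal M}_2$ are Fourier multipliers bounded uniformly in
$\kappa>0$. With these choices the linear parts of $\nu$ and $\kappa\partial^2X$
involve only $\psi$, $\Pi-\bar\Pi$ and $v$.

\subsection{Decay of the linearized modes}

Linearize at $h=h_*$, $W=0$. Put $\chi=\psi/\bar\Pi$ and
$c^2D=(\Pi-\bar\Pi)/\bar\Pi+\epsilon\chi$, where $c=c(x_0)$. By Eq.~(\ref{val}),
\begin{gather}
\delta x=2x_0c^2D,\quad\delta J=2\alpha(D-\epsilon\chi),\quad
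\delta m=\epsilon(1-c^2)D-2\epsilon(3-\epsilon)\chi,\nonumber\\
\delta\hat\rho=2\epsilon(D-3\chi),\qquad\delta\hat S=6\epsilon(c^2D-3w\chi).
\end{gather}
For the Fourier mode $k$ let $z^2=\kappa^2h_*^{ij}k_ik_j$ and $\omega^2=3\epsilon+z^2$, so that
$\partial_\tau z=(\epsilon-1)z$. Eqs.~(\ref{epsi}), (\ref{eJ}) and (\ref{lapse}) become
\begin{gather}
\partial_\tau\chi=\nu+c^2D-\epsilon\chi,\qquad
\partial_\tau D=(2\epsilon-3)D-\omega^2\chi,\nonumber\\
\omega^2\nu=-\epsilon(1+3c^2)D+6\epsilon(\epsilon-1)\chi.
\end{gather}
In terms of $Z=\epsilon D-\omega^2\chi$ they read
\begin{equation}
\partial_\tau D=-(3-\epsilon)D+Z,\qquad
\partial_\tau Z=2(\epsilon-1)Z-c^2z^2D.\label{DZ}
\end{equation}
The size of the dilaton part of the mode is
$|\psi|+|\Pi-\bar\Pi|+|v|\asymp|D|+|Z|/\omega$, uniformly in $k$ and $\tau$.

For $k\ne0$, the pair $(a_1,a_2)=(cD,Z/z)$ satisfies, with $\lambda=cz$,
\begin{equation}
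\partial_\tau a_1=-(3-\epsilon)a_1+\lambda a_2,\qquad
\partial_\tau a_2=(\epsilon-1)a_2-\lambda a_1.\label{model}
\end{equation}
The gravitational pair $(\Sigma_{ij},-zh_{ij}/2)$ has size $\asymp|\Sigma|+|q|$. It
satisfies the same equations with $\lambda=z$, plus sources. These are linear in
$\delta\hat\rho$, $\delta\hat S$, $\nu$, $\kappa\partial\nu$, $\kappa^2\partial^2\nu$ and
$\kappa\partial^2X$, so they are bounded by the dilaton part. The linear system is
therefore triangular.

For Eq.~(\ref{model}), the form
$E_\mu=|a_1|^2+|a_2|^2-2\mu\lambda^{-1}{\rm Re}(a_1\bar a_2)$ obeys
\begin{equation}
\tfrac12\partial_\tau E_\mu=-(3-\epsilon-\mu)|a_1|^2-(1-\epsilon+\mu)|a_2|^2
+\mu(3-\epsilon)\lambda^{-1}{\rm Re}(a_1\bar a_2).
\end{equation}
There are three cases.

i) $1<\epsilon<2$. After a time that is independent of $k\ne0$ we have $\lambda\ge2$.
Before that time $E_0$ grows by at most a fixed factor. After it,
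$\partial_\tau E_1\le[-2(2-\epsilon)+C/\lambda]E_1$, and $1/\lambda$ is integrable.
The decay rate of the amplitude is $2-\epsilon$. Also $\omega\asymp z$, so $E_1$ controls the
required norm.

ii) $\epsilon=1$. Now $\lambda$ is constant and bounded below, and again $\omega\asymp z$. For a small
fixed $\mu>0$ we have $E_\mu\asymp E_0$ and
$\frac12\partial_\tau E_\mu\le-|a_1|^2-\frac\mu2|a_2|^2$. This gives a rate
$\sigma_0\in(0,1)$ that is uniform in $k\ne0$ and in $h_*$ near $I$.

iii) $\epsilon<1$. The form $E_0$ gives the rate $1-\epsilon$ for the gravitational
pair. For the dilaton, $z$ is not bounded below, and we use instead
$E=c^2|D|^2+|Z|^2/(z^2+\mu^2)$ with $\mu>0$ small. Eq.~(\ref{DZ}) gives
\begin{equation}
\tfrac12\partial_\tau E\le-(1-\epsilon)E+\frac{c^2\mu^2|D||Z|}{z^2+\mu^2}
\le-\left(1-\epsilon-\tfrac12c\mu\right)E.
\end{equation}

Thus, for any $\sigma_1<\sigma_0$, both diagonal blocks have propagators bounded by
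$Ce^{-\sigma_1(\tau-\tau')}$, uniformly in $k\ne0$.

For $k=0$, $v$ and $q$ vanish. The variables $D$ and $\Sigma$ are damped at the rate
$3-\epsilon>\sigma_0$, and $Z$ is the mean of $\delta\hat\rho/2$. Integrate the first constraint in
Eq.~(\ref{con}) over the torus. After an integration by parts the mean of $\kappa^2R$ is
quadratic in $q$. Hence for a solution of the {\it nonlinear} equations
\begin{equation}
|Z_{k=0}|\le C\|W\|_2^2.\label{zero}
\end{equation}

\subsection{Nonlinear estimates}

Since $\epsilon<3/2$, the interval allowed for $\sigma$ in Theorem A is not empty. This is
the only use of $w<0$. Suppose that on $[0,T]$
\begin{equation}
\|W\|_2+\|V\|_2\le\eta e^{-\sigma\tau},\qquad
\|W\|_N+\|V\|_N+\|h-I\|_N\le\eta e^{\Lambda\tau}.\label{boot}
\end{equation}
The number $\Lambda$ will be fixed below independently of $N$. We then choose $N$ so large that
\begin{equation}
\sigma'\equiv\sigma-\frac{\sigma+\Lambda}{N-2}-\max(0,\epsilon-1)>0,
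\end{equation}
and finally take $\eta$ small. Constants $C$ may depend on $N$, but constants $C_0$ do not.
Neither depends on $T$ or $\eta$. Let $\eta_0\ll\eta$ be the initial size of the norms in
Eq.~(\ref{boot}).

Interpolation gives
\begin{equation}
(1+\kappa)(\|W\|_3+\|V\|_3)\le C\eta e^{-\sigma'\tau}.\label{int}
\end{equation}
Eq.~(\ref{eh}) is a linear transport equation for $h$, and
$\|X\|_{j+1}\le C\|V\|_j$. Gronwall's inequality therefore gives
\begin{equation}
\|h-I\|_3\le C\eta,\qquad\|\partial_\tau h\|_2\le C\eta e^{-\sigma\tau}.\label{hb}
\end{equation}

Consider the high norm first. With $\iota$ a multi-index, let
\begin{equation}
{\cal E}=\sum_{|\iota|\le N}\int\left(\partial^\iota W\cdot A^0\partial^\iota W
+|\partial^\iota(h-I)|^2\right)d^3\xi.
\end{equation}
Take $h_*=I$ in Eq.~(\ref{ell}). Moser's inequality gives
$\|Q\|_N\le C\eta({\cal E}^{1/2}+\|V\|_N)$, and hence $\|V\|_N\le C_0{\cal E}^{1/2}$.

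Differentiate ${\cal E}$ using Eqs.~(\ref{sys}) and (\ref{eh}), and integrate the principal
terms by parts. The linear parts of $F$ and of the source of $h$ have constant coefficients
and contribute at most $C_0{\cal E}$. Their nonlinear parts contribute $C\eta{\cal E}$.
The quantities $\partial_\tau A^0$, $\partial_i(A^0X^i)$ and $\kappa\partial_i(A^0A^i)$ are
pointwise $O(\eta)$, by Eqs.~(\ref{sys}), (\ref{int}), (\ref{hb}) and the identity
$\kappa\partial h=q$. For the same reason
\begin{equation}
\|[\partial^\iota,\kappa A^i]\partial_iW\|_0\le
C\kappa\left(\|\partial A\|_{L^\infty}\|W\|_N+\|\partial A\|_{N-1}\|\partial W\|_{L^\infty}\right)
\le C\eta{\cal E}^{1/2}.
\end{equation}
The commutators with $X^i\partial_i$, acting on $W$ and on $h$, obey the same bound. So
$\partial_\tau{\cal E}\le(C_0+C\eta){\cal E}$. We fix $\Lambda$ equal to this $C_0$, and obtain for small $\eta$
\begin{equation}
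\|W\|_N+\|V\|_N+\|h-I\|_N\le C\eta_0e^{\Lambda\tau}.\label{high}
\end{equation}

For the low norm, let $h_*$ be the spatial mean of $h$ at time $T$. Poincar\'e's inequality and
Eq.~(\ref{hb}) give, for $\tau\le T$,
\begin{equation}
\|h-h_*\|_2\le C\eta,\qquad
\kappa\|h-h_*\|_2\le C\|q\|_2+C\kappa\eta e^{-\sigma\tau}\le C(1+\kappa)\eta e^{-\sigma\tau}.
\end{equation}
Insert Eq.~(\ref{ell}) into Eq.~(\ref{sys}). The result is the linear system of Sec.~IV\,C plus a
remainder ${\cal R}$. It consists of $X^i\partial_iW$, of
$\kappa[A^i-A^i(h_*,0,0)]\partial_iW$, and of bounded multipliers acting on terms of type $Q$.
Since $H^2$ is an algebra, Eq.~(\ref{int}) gives
\begin{equation}
\|{\cal R}\|_2\le C\eta e^{-\sigma\tau}(1+\kappa)\|W\|_3+C\eta(\|W\|_2+\|V\|_2)
\le C\eta^2e^{-\sigma\tau}.
\end{equation}
The variables $D$, $Z/\omega$, $\Sigma$ and $zh$ are uniformly bounded linear combinations of the
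Fourier components of $W$. The remainders in their equations therefore obey the same bound.

Choose $\sigma_1\in(\sigma,\sigma_0)$. Apply Duhamel's formula to the dilaton block, using
Eq.~(\ref{zero}) for the mean, and then to the gravitational block. With Eq.~(\ref{ell}) we get
\begin{equation}
\|W\|_2+\|V\|_2\le C(\eta_0+\eta^2)e^{-\sigma\tau}.\label{low}
\end{equation}
For $\eta_0\ll\eta\ll1$, Eqs.~(\ref{high}) and (\ref{low}) strictly improve Eq.~(\ref{boot}).
By continuity and the extension property, Eq.~(\ref{boot}) holds for all $\tau\ge0$.

This gives the decay stated in Theorem A, after rescaling $\eta$ by a constant. Eqs.~(\ref{sys}) and
(\ref{int}) show that $\partial_0x$ and $\kappa\partial x$ tend to zero. By Eq.~(\ref{hb}), $h$ converges.
For $\epsilon\ge1$ we also have $\partial h=q/\kappa\to0$.

Finally, consider a future causal geodesic with affine parameter $\varsigma$ and energy $E$
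relative to $e_0$. Since $\delta^i_j+\Sigma^i_j$ is positive, the geodesic equation gives
$d\ln E/d\tau\le\kappa|\nabla\nu|$, which is integrable. So $E$ is bounded, and the geodesic reaches every
slice. Its affine length $\int d\varsigma=\int n\,d\tau/(HE)$ diverges. Theorem A is proved.

\section{Shock formation for non-negative pressure}

Now $\epsilon\ge3/2$. The reduction to a Riccati equation follows Lax \cite{Lax}; the same two
changes of variable are used on a fixed background in Ref.~\cite{OO}. Here the metric is
dynamical, and for $w\ge1/3$ even the amplitude of the waves fails to decay. We will control
the amplitude by the gradient, using a conservation law that comes from the scale symmetry.

\subsection{Plane symmetric equations}

Near the scaling solution the area of the symmetry planes has timelike gradient, and we can write
\begin{equation}
ds^2=H^{-2}(d\tau^2-\kappa^{-2}d\xi^2)-e^{2\tau}\left[(d\xi^2)^2+(d\xi^3)^2\right]\Big|_{\xi\equiv\xi^1},
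\end{equation}
where the first bracket contains $(d\xi^1)^2$. In this section $H$ and $\kappa$ are functions of
$\tau$ and $\xi=\xi^1$. Put $\partial_1=\kappa\partial_\xi$, $\Pi=\partial_\tau\phi$, $v=\partial_1\phi$ and
$\upsilon=\ln(\hat U/\hat U_0)$. The definitions of $J$, $m$ and $\hat\rho$ are unchanged, and
$\hat p_1=f'v^2+\hat Uf$. The $00$, $11$ and $01$ Einstein equations are
\begin{equation}
-\partial_\tau\ln(H\kappa)=\tfrac12(\hat\rho-1),\qquad
\partial_\tau\ln H=-\tfrac12(3+\hat p_1),\qquad\partial_1\ln H=-\tfrac12Jv.\label{Ein}
\end{equation}
Together with the dilaton equation and $\hat\rho-\hat p_1=2m$, they give
\begin{gather}
\partial_\tau\ln\kappa=2-m,\qquad\partial_\tau\upsilon=3+\hat p_1-2\alpha\Pi,\qquad
\partial_1\upsilon=v(J-2\alpha),\label{p1}\\
\partial_\tau J-\partial_1(f'v)=m(2\alpha-J),\qquad
\partial_\tau v-\partial_1\Pi=(2-m)v.\label{p2}
\end{gather}
From these follows the conservation law
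\begin{equation}
\partial_\tau\left[e^{2\tau}\kappa^{-1}(J-2\alpha)\right]=\partial_\xi(e^{2\tau}f'v).\label{charge}
\end{equation}

Write $(\Pi,v)=\sqrt{2x\hat U}\,(\cosh\vartheta,-\sinh\vartheta)$, and define
\begin{equation}
\Theta=\int_{x_0}^x\frac{dx}{2x\,c(x)},\qquad r_\pm=\Theta\pm\vartheta,\qquad
\lambda_\pm=\frac{\tanh\vartheta\pm c}{1\pm c\tanh\vartheta}.
\end{equation}
We call $(r_+,r_-,\upsilon)$ the state, and denote by $S(\tau)$ the maximum of its modulus on a
slice. It vanishes on the scaling solution. Let
$\partial_\parallel=\cosh\vartheta\,\partial_\tau+\sinh\vartheta\,\partial_1$ and
$\partial_\perp=\sinh\vartheta\,\partial_\tau+\cosh\vartheta\,\partial_1$. Then Eqs.~(\ref{p2}) become
\begin{align}
c^{-1}\partial_\parallel\Theta+\partial_\perp\vartheta&=
m(2\alpha-J)J^{-1}\cosh\vartheta-\tfrac12\partial_\parallel\upsilon,\nonumber\\
c\,\partial_\perp\Theta+\partial_\parallel\vartheta&=(2-m)\sinh\vartheta-\tfrac12\partial_\perp\upsilon.
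\end{align}
By Eq.~(\ref{p1}), both derivatives of $\upsilon$ are smooth functions of the state. Hence
\begin{equation}
{\cal D}_\pm r_\pm=F_\pm(r_+,r_-,\upsilon),\qquad
{\cal D}_\pm=\partial_\tau+\lambda_\pm\partial_1,\label{char}
\end{equation}
with $F_\pm$ smooth. To first order, $\delta\hat p_1=2\alpha\,\delta\Pi-(3-\epsilon)\upsilon$ and
$\delta J/2\alpha=\Theta/c+\upsilon/2$. Therefore
\begin{gather}
\partial_\tau\upsilon=(\epsilon-3)\upsilon+O(S^2),\qquad\partial_1\upsilon=O(S^2),\label{ups}\\
F_\pm=-(2-\epsilon)r_\pm-r_\mp+O(S^2).
\end{gather}
At the zero state, $\partial\lambda_\pm/\partial r_\pm=\pm{\cal G}$, where
\begin{equation}
{\cal G}=\tfrac12\left[1-c^2+x(c^2)'\right]=\frac{c^4x^2}{f'^2}\left(3f''^2-f'f'''\right)\ne0.
\end{equation}
This is genuine non-linearity. It fails identically for the canonical and Dirac--Born--Infeld Lagrangians,
in agreement with Ref.~\cite{MNW}.

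Let $g_\pm=\partial_1r_\pm$. The solution given by the local theory continues as long as $S$ is small
and $g_\pm$ are bounded. Indeed, each higher derivative of Eq.~(\ref{char}) is linear in the
highest derivatives of $r_\pm$, and Eqs.~(\ref{Ein}) and (\ref{p1}) then control the metric.

\subsection{Riccati equation}

Subscripts after a comma now denote derivatives with respect to the state. Using
$[\partial_\tau,\partial_1]=(2-m)\partial_1$ we find
\begin{equation}
{\cal D}_+g_+=-\lambda_{+,+}g_+^2-\lambda_{+,-}g_+g_-+(F_{+,+}+2-m)g_++F_{+,-}g_-+O(S^2).
\end{equation}
At the zero state $F_{+,+}+2-m=2\epsilon-3=3w$.

The terms with $g_-$ can be removed. Since ${\cal D}_+r_-=F_-+(\lambda_+-\lambda_-)g_-$, any smooth
function $\Omega$ of the state obeys ${\cal D}_+\Omega=(\lambda_+-\lambda_-)\Omega_{,-}g_-+O(S)$.
Choose $\Omega$ and $\Xi$, both vanishing at $r_-=0$, such that
\begin{equation}
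(\lambda_+-\lambda_-)\Omega_{,-}=\lambda_{+,-},\qquad
(\lambda_+-\lambda_-)\Xi_{,-}=e^\Omega F_{+,-}.
\end{equation}
Put $y_+=-{\cal G}(e^\Omega g_+-\Xi)$, and define $y_-$ by the reflection $\xi\to-\xi$. Then
$y_\pm=\mp{\cal G}[1+O(S)]g_\pm+O(S)$, and
\begin{equation}
{\cal D}_\pm y_\pm=[1+O(S)]y_\pm^2+[3w+O(S)]y_\pm+O(S).\label{ric}
\end{equation}
Let $Y(\tau)=\max y_\pm$ and $Y_-(\tau)=\max(0,-y_\pm)$, where the maxima are over $\xi$ and both signs.
They are locally Lipschitz. For almost all $\tau$ their derivatives are obtained by evaluating
Eq.~(\ref{ric}) at a maximum point.

\subsection{Initial data and blow-up}

At $\tau=0$ give $\phi$, $H$ and $\kappa=\kappa_0$ their unperturbed values, and choose $\Pi$ so that
\begin{equation}
J=2\alpha+\eta\cos k\xi
\end{equation}
with an integer $k$. This is possible because $\partial J/\partial\Pi=f'+2xf''>0$. The momentum
constraint holds since $v=0$. The Hamiltonian constraint, which is the first of Eqs.~(\ref{Ein}), fixes the
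longitudinal expansion rate. For fixed $k$ the data tend to the scaling data in $C^\infty$ as
$\eta\to0$.

The solution has period $2\pi/k$ in $\xi$. In each period $v=\kappa\partial_\xi\phi$ has a zero, and
so does $\vartheta$. By Eq.~(\ref{charge}), the integral of $(J-2\alpha)/\kappa$ over a period vanishes at
all times. Hence $J-2\alpha$ also has a zero in each period.

Put $\ell_0=2\pi/k\kappa_0$. For $k$ large and $\eta$ small,
\begin{equation}
Y(0)\asymp\eta/\ell_0,\qquad Y_-(0)\le2Y(0),\qquad S(0)\le C\ell_0Y(0).
\end{equation}
Fix a small $\delta>0$. In this subsection $C$ is independent of $\delta$, $k$ and $\eta$. Suppose that on some interval
starting at $\tau=0$
\begin{equation}
0<Y\le1,\qquad S\le\delta e^{-\tau/2}Y.\label{B}
\end{equation}
Eq.~(\ref{ric}) then gives
\begin{equation}
\partial_\tau\ln Y=Y+3w+O(\delta e^{-\tau/2}),\qquad
\partial_\tau Y_-\le(3w+C\delta e^{-\tau/2})Y_-+C\delta e^{-\tau/2}Y.\label{YY}
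\end{equation}
The first relation keeps $Y$ positive and implies
\begin{equation}
Y(\tau')\le2e^{-3w(\tau-\tau')}Y(\tau)\qquad(\tau'\le\tau).\label{mon}
\end{equation}
The second relation and Gronwall's inequality then give $Y_-\le CY$. Hence $|g_\pm|\le CY$.

By Eq.~(\ref{p1}), $\partial_\tau\ln\kappa=\epsilon-1+O(S)$, and $\epsilon-1\ge1/2$. The length
$\int d\xi/\kappa$ of one period is thus at most $2\ell_0e^{-\tau/2}$. Integrating
$\partial_1\vartheta$ and $\partial_1J$ from the zeros found above, we get
\begin{equation}
|\vartheta|+|J-2\alpha|\le C\ell_0e^{-\tau/2}Y.
\end{equation}
Next use Eqs.~(\ref{ups}), (\ref{B}) and (\ref{mon}), with $\upsilon(0)=0$ and $\epsilon-3-3w=-\epsilon$:
\begin{equation}
|\upsilon|\le C\delta^2\int_0^\tau e^{(\epsilon-3)(\tau-\tau')}e^{-\tau'}Y(\tau')d\tau'
\le C\delta^2Y(\tau)\int_0^\tau e^{-\epsilon(\tau-\tau')-\tau'}d\tau'\le C\delta^2e^{-\tau}Y(\tau).
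\end{equation}
The quantities $(\vartheta,J-2\alpha,\upsilon)$ are coordinates on the space of small states. Therefore
$S\le C(\ell_0+\delta^2)e^{-\tau/2}Y$. Taking $\delta$ small and then $k$ large, we improve the
bound on $S$ in Eq.~(\ref{B}) by a factor of two. We now keep $\delta$ and $k$ fixed.

It follows that the solution stays smooth, and Eq.~(\ref{B}) holds, until $Y=1$. The first of
Eqs.~(\ref{YY}) can be written as $\partial_\tau({\cal I}/Y)=-{\cal I}$, with ${\cal I}(0)=1$ and
${\cal I}\asymp e^{3w\tau}$. Since $w\ge0$, $\int{\cal I}\,d\tau$ diverges. So $Y$ reaches $1$ at a finite time
$\tau_1$, and
\begin{equation}
e^{3w\tau_1}+\int_0^{\tau_1}e^{3w\tau}d\tau\asymp\frac1{Y(0)}\asymp\frac1\eta.\label{t1}
\end{equation}

At that time $S\le\delta$. Integrate Eq.~(\ref{char}) along the characteristics and
Eq.~(\ref{ups}) at fixed $\xi$. No gradients enter, so $S\le C\delta$ for as long as the solution exists
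in $[\tau_1,\tau_1+2]$. On that interval Eq.~(\ref{ric}) gives $\partial_\tau Y\ge Y^2/2$. Hence
$g_\pm$ become unbounded at some $\tau_*\le\tau_1+2$. Eq.~(\ref{t1}) yields Eq.~(\ref{life})
for $a_*=e^{\tau_*}$. The proper time is finite because $\ln H$ is bounded on this finite interval.

It remains to identify the singularity. We have $2\partial_1\Theta=g_++g_-$ and
$2\partial_\tau\Theta=-\lambda_+g_+-\lambda_-g_-+O(S)$, with $\lambda_+-\lambda_-$ bounded away from zero. So the
gradient of $x$ is unbounded in our frame. It is also unbounded in the dilaton rest frame, because $\vartheta$ is
small. The gradient of $U$ stays bounded, and $\partial\rho/\partial x=U(f'+2xf'')>0$. Thus
$\rho$, which is an eigenvalue of the Einstein tensor, has unbounded gradient. Theorem B is proved.

\section{Discussion and conclusions}

The scaling solutions generated by SSB of scale symmetry have been classified by their nonlinear
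future behavior. For $b_k\ne b_g$, an admissible solution is stable when its pressure is negative and
is destroyed by shocks otherwise. The stable region is given by Eq.~(\ref{astar}). In particular, all the
admissible quintessence solutions of Ref.~\cite{GK} attract an open set of inhomogeneous data. In those space-times
$\zeta$ tends uniformly to a constant, by Eq.~(\ref{zeta}). The masses of test fermions depend only on
$\zeta$ \cite{GK}, so they become constant without any assumption of homogeneity.

The threshold is not the one at which linear perturbations stop decaying. The estimates of Sec.~IV\,C give
decay of $W$ for all $w<1/3$. For example, take $\beta=1/4$. The admissible solutions with
$3/8\le\alpha^2<125/312$ have $0\le w<11/39$. They have no ghost, a real sound speed and decaying linear
amplitudes, yet they are unstable. In particular, a scaling dilaton with this kinetic term cannot stably
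imitate dust ($w=0$), although its lifespan is then exponentially long.

Both theorems hold for general $f$. For linear $f$, on the flat three-torus and for sufficiently regular data,
Theorem A recovers the stability ranges of Refs.~\cite{Rin,Ber}. It also includes the value $\gamma=1$ left open in
Ref.~\cite{Ber}. Theorem B shows that the bound $\gamma>2/3$ cannot be lowered for any genuinely
non-linear kinetic term.

Theorem B says nothing when $3f''^2=f'f'''$ at $x_0$, which in TMT means $b_k=b_g$. We have treated
the dilaton as the only source of gravity and have taken space to be compact. The evolution after a shock, and the halo
solutions and fermion families of Ref.~\cite{GK}, are not addressed by these results.

\end{document}
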